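# Connected components of spaces of smooth group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every connected Polish space is a component of the moduli space of smooth actions of a single finitely presented group on the four-dimensional torus. In particular, a deformation rigid action need not be locally rigid.

## 1. Introduction

Let $\Gamma$ be a finitely generated group and $M$ a closed manifold. Give $\operatorname{Hom}(\Gamma,\operatorname{Diff}M)$ the topology of $C^\infty$ convergence on generators. Its quotient by conjugation is the *moduli space* $\mathcal M(\Gamma,M)$. An action $\rho$ is *locally rigid* if every nearby action is conjugate to it by a diffeomorphism close to the identity. It is *deformation rigid* if every continuous path of actions starting at $\rho$ has the form $h_t\rho h_t^{-1}$, where $h_t$ is a continuous path in $\operatorname{Diff}M$ and $h_0=\mathrm{id}$.

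For homomorphisms into a real algebraic group the two notions coincide, because the homomorphisms form an algebraic variety. Such varieties can be very singular [KM], but they are locally path connected. As Fisher points out in his survey [F], the equivalence is unclear for infinite-dimensional groups such as $\operatorname{Diff}M$. For the linear action of $SL_N(\mathbb Z)$ on $\mathbb T^N$, for instance, deformation rigidity [H] and local rigidity [KL] were separate theorems.

We show that the equivalence fails, and that the components of the moduli space can be arbitrarily complicated. A *Polish space* is a non-empty separable completely metrizable space.

**Main Theorem.** *For each $N\ge4$ there is a finitely presented group $\Gamma$ such that every connected Polish space is homeomorphic to a connected component of $\mathcal M(\Gamma,\mathbb T^N)$. More precisely, every Polish space $X$ parametrizes a family $(\rho_p)_{p\in X}$ of smooth actions of $\Gamma$ with the following properties.*

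1. *The map $(h,p)\mapsto h\rho_ph^{-1}$ is a homeomorphism of $\operatorname{Diff}\mathbb T^N\times X$ onto a closed union of connected components of $\operatorname{Hom}(\Gamma,\operatorname{Diff}\mathbb T^N)$.*
2. *No two of the actions $\rho_p$ are conjugate by a homeomorphism.*
3. *If $X$ is compact, all the actions $\rho_p$ are real analytic.*

The space of actions is itself Polish, so (1) cannot hold for any other non-empty $X$.

**Corollary.** *The group $\Gamma$ has a real analytic action on $\mathbb T^N$ which is deformation rigid but not locally rigid, even if topological conjugacies are allowed. The space $\operatorname{Hom}(\Gamma,\operatorname{Diff}\mathbb T^N)$ is not locally connected, and one of its components has continuum many path components.*

We cut $X$ out by quadratic equations which say that a functional on an algebra of functions is multiplicative. This device is due to Douady [D] for compact metric spaces and was extended to complete ones by Pestov [Pe]. We compress the equations into one finite system of functional equations, independent of $X$. The system is then rewritten as a set of relations between shears, using trigonometric sums in the manner of Kempe's linkages.

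## 2. Functional equations on the torus

Write $\mathbb T=\mathbb R/\mathbb Z$, $e(y)=\exp(2\pi iy)$ and $z_j=e(x_j)$. Define $\alpha\in(0,1/2)$ by $\cos2\pi\alpha=1/4$, and put $\omega=e(\alpha)$. Then
$$2\omega+2\omega^{-1}-1=0.\tag{1}$$
Since $\omega+\omega^{-1}$ is not an algebraic integer, $\alpha$ is irrational. The Baker–Feldman bound for linear forms in logarithms ([B], Theorem 3.1) gives constants $c,\nu>0$ with
$$|\omega^n-1|\ge c|n|^{-\nu}\qquad(n\ne0).\tag{2}$$
Let $\tau_j$ be the translation of $\mathbb T^2$ by $\alpha$ in the $j$-th coordinate, and let $G$ be the group generated by $\tau_1,\tau_2$ and $SL_2(\mathbb Z)$.

**Definition 1.** A *system* $\Sigma$ consists of finitely many unknowns $u_k\in C^\infty(\mathbb T^2,\mathbb C)$ and finitely many equations $P=0$. Each $P$ is a polynomial with integer coefficients in $z_1^{\pm1},z_2^{\pm1},\omega^{\pm1}$ and the functions $u_k\circ\psi$, $\psi\in G$. We denote by $\operatorname{Sol}\Sigma$ the set of solutions with the $C^\infty$ topology, and by $\operatorname{Sol}_R\Sigma$ the subset where $\sup|u_k|<R$ for all $k$.

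Systems can express integration.

**Assertion 1.** *For $F\in C^\infty(\mathbb T^2,\mathbb C)$, the equation*
$$F=(\omega z_2-1)(q\circ\tau_2)-(z_2-1)q\tag{3}$$
*has a smooth solution $q$ if and only if $\int F\,dx_2\equiv0$. The solution is unique, depends continuously on $F$, and is real analytic if $F$ is. There are absolute constants $C$ and $r\in\mathbb N$ with $\sup|q|\le C\|F\|_{C^r}$.*

*Proof.* With $h=(z_2-1)q$, the equation reads $F=h\circ\tau_2-h$. This gives necessity. If $F=0$, then $h$ is independent of $x_2$ and vanishes at $x_2=0$, which gives uniqueness. If the integral vanishes, a solution is
$$q=\sum_{n_2\ne0}\frac{\hat F(n_1,n_2)}{\omega^{n_2}-1}\;z_1^{n_1}\,\frac{z_2^{n_2}-1}{z_2-1}.$$
Up to sign, the last fraction is a sum of $|n_2|$ powers $z_2^l$ with $|l|\le|n_2|$. Convergence and the remaining claims therefore follow from (2). ∎

We keep this value of $r$. Let $S=\{3,9,27,\dots\}$. For a function $w\in C^\infty(\mathbb T,\mathbb C)$ with $\hat w$ supported in $S$, put
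$$\xi_n(w)=2^n\hat w(n),\qquad n\in S.$$

**Definition 2.** A polynomial in the variables $\xi_n$, $n\in S$, is *simple* if it is a non-empty sum, with coefficients $\pm1$, of distinct monomials of the forms $1$, $\xi_i$ and $\xi_i\xi_j$ with $i\ne j$.

**Lemma 1.** (Cf. [D], [Pe].) *For every Polish space $X$ there are simple polynomials $Q_1,Q_2,\dots$ such that $X$ is homeomorphic to*
$$Z=\{w\in C^\infty(\mathbb T,\mathbb C):\ \operatorname{supp}\hat w\subseteq S,\ \ Q_l(\xi(w))=0\text{ for all }l\}.$$
*Moreover, $|\hat w(n)|\le\max(n2^{-n},n^{-r-2})$ for $w\in Z$ and $n\in S$. If $X$ is compact, then $|\hat w(n)|\le n2^{-n}$.*

*Proof.* Write $X=Y\setminus\bigcup_{j\ge1}F_j$, where $Y$ is a compact metric space and the $F_j$ are closed. If $X$ is compact, take $Y=X$. Partition $S$ into infinite sets $I,J,K_1,K_2,\dots$. We define functions $\varphi_n\in C(Y,\mathbb R)$ for $n\in S$.

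For $n\in K_j$, set
$$\varphi_n(p)=2^nn^{-r-1-j}\max\{0,\,1-n\operatorname{dist}(p,F_j)\},$$
with $\varphi_n=0$ if $F_j$ is empty. Choose a countable dense unital $\mathbb Q$-subalgebra $A$ of $C(Y,\mathbb R)$ containing these functions. Let $(\varphi_n)_{n\in I}$ list every element of $A$ infinitely often, in such a way that $\|\varphi_n\|\le n$. For $n\in J$, put $\varphi_n=f_n^{\,n^2}$, where $(f_n)_{n\in J}$ lists every element of $A$ of norm at most $1$ infinitely often.

Let the $Q_l$ be the following polynomials, where $i,j,k\in S$ are distinct:
$$\begin{array}{llll}
\xi_i-1&\text{if }\varphi_i=1;\qquad&\xi_i+\xi_j-\xi_k&\text{if }\varphi_i+\varphi_j=\varphi_k;\\
\xi_i-\xi_j&\text{if }\varphi_i=\varphi_j;&\xi_i\xi_j-\xi_k&\text{if }\varphi_i\varphi_j=\varphi_k.
\end{array}$$
Their common zeros are exactly the sequences $\xi_n=\chi(\varphi_n)$, where $\chi\colon A\to\mathbb C$ is a unital ring homomorphism.

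Suppose that such a sequence comes from some $w\in Z$. Then $2^{-n}|\chi(f_n)|^{n^2}$ is bounded for $n\in J$. Hence $|\chi(f)|\le1$ whenever $\|f\|\le1$. As $\chi$ is $\mathbb Q$-linear, it is a contraction. It extends to $C(Y,\mathbb R)$, and then to a character of $C(Y,\mathbb C)$, so it is evaluation at a point. Thus $Z$ consists of those series
$$w_p=\sum_{n\in S}2^{-n}\varphi_n(p)\,e(nx),\qquad p\in Y,$$
which represent smooth functions. The stated bounds follow.

If $p\in F_j$, then $\hat w_p(n)=n^{-r-1-j}$ for all $n\in K_j$, and $w_p$ is not smooth. Now let $p\in X$ and $m\in\mathbb N$. On a small neighbourhood of $p$, all but finitely many $\varphi_n$ with $n\in K_1\cup\dots\cup K_m$ vanish. Hence $2^{-n}\varphi_n=O(n^{-m})$ uniformly on that neighbourhood. It follows that $w_p$ is smooth and that $p\mapsto w_p$ maps $X$ continuously onto $Z$.

Finally, the $\varphi_n$ separate the points of the compact space $Y$, so they embed it in $\mathbb R^S$. The map $X\to Z$ is therefore injective with a continuous inverse. ∎

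**Theorem 1.** *There are a system $\Sigma$, a number $R$, and a continuous map $\pi$ from $\operatorname{Sol}\Sigma$ to a Cantor set such that every Polish space $X$ is homeomorphic to a fibre of $\pi$ contained in $\operatorname{Sol}_R\Sigma$. If $X$ is compact, this fibre consists of real analytic solutions.*

*Proof.* Take unknowns $k,c_1,c_2,c_3,c_4,w$. Require each of them to be invariant under $\tau_2$, so that it is a function of $x_1$ alone. With $*$ denoting convolution on $\mathbb T$, impose
$$(5-2z_1-2z_1^{-1})\,k=3,\qquad (c_i-k)*c_i=0\quad(1\le i\le4),\tag{4}$$
$$c_1*w=0,\qquad c_2*\big((c_3-c_4)(w^2+2w+2)\big)=0.\tag{5}$$
An equation $u*u'=0$ says that $F=u(x_1-x_2)u'(x_2)$ has zero integral in $x_2$. Both substitutions here are given by elements of $SL_2(\mathbb Z)$. We replace each of the six convolution equations by (3), with a new unknown $q$ each time. This defines $\Sigma$. By Assertion 1, the new unknowns are determined by the old ones, depend continuously on them, and inherit real analyticity.

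Equations (4) say that $\hat k(n)=2^{-|n|}$ and that each $c_i$ belongs to the Cantor set
$$\mathcal D=\{c:\ \hat c(n)\in\{0,2^{-|n|}\}\text{ for all }n\in\mathbb Z\}.$$
The elements of $\mathcal D$ are real analytic, and each is determined by the support of its Fourier transform. Put $\pi=(c_1,\dots,c_4)\in\mathcal D^4$. Given $X$, we choose the $c_i$ so that (5) defines the set $Z$ of Lemma 1.

Take $\operatorname{supp}\hat c_1=\mathbb Z\setminus S$. The first equation in (5) then says that $\operatorname{supp}\hat w\subseteq S$.

Set $S_0=S\cup\{0\}$, $W=S_0+S_0$ and $\xi_0=1$. The set $W$ has density zero. By expansion in base $3$, each of its elements is a sum $i+j$ with $i\le j$ in $S_0$ in only one way. The Fourier transform of $y=w^2+2w+2$ is supported in $W$, and
$$\hat y(i+j)=2^{1-i-j}\xi_i\xi_j\qquad\text{if }i<j\text{ or }i=j=0.$$
Since $Q_l$ is simple, there are a finite non-empty set $D_l\subset W$ and signs $\epsilon_{l,n}$ such that
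$$2Q_l(\xi(w))=\sum_{n\in D_l}\epsilon_{l,n}2^n\hat y(n).$$

Choose integers $P_l>\max D_l$ inductively so that
$$P_l-P_{l'}+n\notin W\qquad(l\ne l',\ n\in D_{l'}).\tag{6}$$
This is possible because each step excludes only finitely many sets of density zero. By (6), the sets $P_l-D_l$ are pairwise disjoint. We can therefore choose $c_3,c_4\in\mathcal D$ so that $b=c_3-c_4$ has the Fourier coefficients
$$\hat b(P_l-n)=\epsilon_{l,n}2^{n-P_l}\qquad(n\in D_l)$$
and no other non-zero ones. Using (6) again,
$$\widehat{by}(P_l)=\sum_{n\in D_l}\hat b(P_l-n)\,\hat y(n)=2^{1-P_l}Q_l(\xi(w)).$$
With $\operatorname{supp}\hat c_2=\{P_1,P_2,\dots\}$, the solution set of (5) is $Z$, as required.

The sets $\mathcal D$ and $Z$ are bounded in $C^r$ by a constant independent of $X$. Assertion 1 now gives a bound $R$, also independent of $X$, for all the unknowns on this fibre. ∎

## 3. Groups of shears

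Fix $N\ge4$, and write $\Lambda=SL_N(\mathbb Z)$ and $\operatorname{Diff}=\operatorname{Diff}\mathbb T^N$. For a map $g\colon\mathbb T^N\to\mathbb T$ independent of $x_i$, the *shear* $S_i(g)$ adds $g(x)$ to the $i$-th coordinate and fixes the others. Thus $E_{jk}=S_j(x_k)$, $j\ne k$, are the elementary matrices. For a set $B$ of indices, put $x_B=(x_b)_{b\in B}$.

**Assertion 2.** *Let $\phi$ be a homeomorphism of $\mathbb T^N$.*

*(a) Let $|B|\le N-2$ and $i\notin B$. If $\phi$ commutes with all $E_{jk}$ such that $j\notin B$ and $k\ne i$, then $\phi=\pm S_i(g(x_B))$ for some $g$.*

*(b) If $\phi$ commutes with all $E_{jk}$ such that $j,k\ne1$, then $\phi(x)=(\phi_1(x_1),\lambda x_2,\dots,\lambda x_N)$ with $\lambda=\pm1$.*

*(c) If $\phi$ commutes with $\Lambda$ and with $S_1(\alpha)$, then $\phi=\mathrm{id}$.*

*Proof.* (a) A continuous function invariant under $E_{jk}$ is independent of $x_j$, as one sees by taking $x_k$ irrational. Hence each coordinate $\phi_l$ depends only on $x_B$ and $x_l$. For $k\ne i$, commutation with $E_{ik}$ gives
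$$\phi_i(x_B,x_i+x_k)=\phi_i(x_B,x_i)+\phi_k(x).$$
Take $k\notin B\cup\{i\}$. The identity shows that $y\mapsto\phi_i(x_B,y)-\phi_i(x_B,0)$ is a continuous endomorphism of $\mathbb T$. It is multiplication by an integer $\lambda$, which by continuity does not depend on $x_B$. The same identity now gives $\phi_k=\lambda x_k$ for every $k\ne i$. Since $\phi$ is injective, $\lambda=\pm1$.

(b) Each $\phi_l$ depends only on $x_1$ and $x_l$. Apply the preceding argument with $i=2$ and with $i=3$, using only indices $k\ne1,i$.

(c) Applying (a) with $B=\emptyset$ and $i=1,2$ gives $\phi=\pm\mathrm{id}$. The map $-\mathrm{id}$ does not commute with $S_1(\alpha)$. ∎

We now attach a group to a system $\Sigma$ and a number $R$. Put
$$f(y)=\sin2\pi y,\qquad\mu(y)=y-\tfrac17\sin2\pi y.$$
The map $\mu$ is a real analytic diffeomorphism of $\mathbb T$. It fixes $0$ with derivative $\theta=1-2\pi/7\in(0,1)$.

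Add to $\Sigma$ the equation (1), one more unknown $u_0$, and the equation
$$e(f(x_1))-1=(z_1^4-1)\,u_0.\tag{7}$$
Since $f$ takes integer values at the multiples of $1/4$, equation (7) has a unique solution $u_0$, and it is real analytic. Increasing $R$, assume that it is an integer greater than $\sup|u_0|$.

The generators of $\Gamma$ are those of $\Lambda$, three letters $t,s,m$, and two letters $a_k,b_k$ for each unknown $u_k$, including $u_0$. In the *standard* action of the first group of generators, $\Lambda$ acts linearly and
$$t=S_1(\alpha),\qquad s=S_4(f(x_3)),\qquad m(x)=(\mu(x_1),x_2,\dots,x_N).$$
The letters $a_k,b_k$ are meant to act as $S_3(g_k)$ and $S_3(g_k')$, where $g_k,g_k'$ are functions of $x_1,x_2$ with values in $\mathbb T$.

Conjugating $t,m,s$ by even permutation matrices, we obtain words $t_j,m_j,s'$. In the standard action $t_j=S_j(\alpha)$, the word $m_j$ applies $\mu$ to $x_j$, and $s'=S_3(f(x_1))$. Represent each $\psi\in G$ by a word in $t_1,t_2$ and the upper left block $SL_2(\mathbb Z)\subset\Lambda$. Set
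$$[x_1]=E_{31},\quad[x_2]=E_{32},\quad[\alpha]=t_3,\quad[f(x_1)]=s',\quad[\mu(x_1)]=m^{-1}E_{31}m,$$
$$[g_k\circ\psi]=\psi^{-1}a_k\psi,\qquad[g_k'\circ\psi]=\psi^{-1}b_k\psi.$$
A *phase* is a formal integer combination $g$ of the expressions in brackets. Let $[g]$ be the corresponding product of words, in any fixed order. When the generators act as intended, $[g]$ acts as $S_3(g)$.

In the enlarged system substitute
$$u_k=R\big(e(g_k)+e(-g_k)\big)+R\omega\big(e(g_k')+e(-g_k')\big).\tag{8}$$
After expansion, each equation takes the form
$$\sum_jn_j\,e(\gamma_j)=0\tag{9}$$
with integers $n_j$ and phases $\gamma_j$.

**Definition 3.** The group $\Gamma=\Gamma(\Sigma,R)$ has the generators above, the relations of a finite presentation of $\Lambda$, and the following further relations.

- **(R1)** The letter $t$ commutes with the matrices listed in Assertion 2(a) for $(B,i)=(\emptyset,1)$. So does $s$ for $(\{3\},4)$, and so do $a_k,b_k$ for $(\{1,2\},3)$. The letter $m$ commutes with the matrices listed in Assertion 2(b). The letters $a_k,b_k$ commute with $t_3$.
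- **(R2)** $[7\mu(x_1)-7x_1+f(x_1)]=1$.
- **(R3)** $\prod_j\big([\gamma_j]^{-1}s\,[\gamma_j]\big)^{n_j}=1$ for each equation (9).

Let $\mathcal S$ be the closed set of those smooth actions of $\Gamma$ in which $\Lambda,t,s,m$ act in the standard way.

When the generators act as intended, the left side of (R3) acts as
$$S_4\Big(\sum_jn_jf(x_3+\gamma_j)\Big).$$
For any function of the form $f(y)=\operatorname{Re}(c\,e(y))$ with $c\ne0$, we have
$$\sum_jn_jf(x_3+\gamma_j)=\operatorname{Re}\Big(c\,e(x_3)\sum_jn_je(\gamma_j)\Big).\tag{10}$$
The phases do not depend on $x_3$. Hence (10) is integer valued if and only if (9) holds.

**Assertion 3.** *The formulas $a_k=S_3(g_k)$, $b_k=S_3(g_k')$ identify $\mathcal S$ homeomorphically with the space of tuples of smooth maps $g_k,g_k'\colon\mathbb T^2\to\mathbb T$ for which the functions (8) solve the enlarged system.*

*Proof.* In an action belonging to $\mathcal S$, Assertion 2(a) shows that $a_k$ and $b_k$ have this form up to sign. The minus sign is excluded by commutation with $t_3$. Conversely, any such shears, together with the standard generators, satisfy (R1) and (R2). By (10), the relations (R3) are equivalent to the equations. ∎

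We next show that the conjugates of $\mathcal S$ form an open and closed set.

**Lemma 2.** *If a sequence of smooth actions $\rho_n$ of $\Gamma$ converges to $\rho\in\mathcal S$, then there are diffeomorphisms $h_n\to\mathrm{id}$ with $h_n^{-1}\rho_nh_n\in\mathcal S$ for large $n$.*

*Proof.* By the theorem of Katok and Lewis [KL], for $N\ge4$ every smooth action of $\Lambda$ on $\mathbb T^N$ sufficiently close to the linear one is smoothly conjugate to it. So the conjugacy class of the linear action is open in $\operatorname{Hom}(\Lambda,\operatorname{Diff})$. By Effros' theorem [E], the orbit maps of a continuous transitive action of a Polish group on a Polish space are open. After conjugating by suitable $h_n\to\mathrm{id}$, we may therefore assume that $\rho_n|_\Lambda$ is linear.

For large $n$, each generator acts under $\rho_n$ and $\rho$ by homotopic maps, so no minus signs occur in Assertion 2. By (R1), the generators act under $\rho_n$ in the intended form, with some $\alpha_n,f_n,\mu_n$ in place of $\alpha,f,\mu$. These converge uniformly to $\alpha,f,\mu$. We may regard $f_n$ as a real valued function converging to $\sin2\pi y$.

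The relation (R3) coming from (1) says that
$$2f_n(y+\alpha_n)+2f_n(y-\alpha_n)-f_n(y)$$
is integer valued. This function tends to zero uniformly, so it vanishes for large $n$. Thus
$$(4\cos2\pi l\alpha_n-1)\hat f_n(l)=0\qquad(l\in\mathbb Z).$$
As $\hat f_n(1)\ne0$ and $\alpha_n\to\alpha$, we get $\alpha_n=\alpha$. Since $\alpha$ is irrational, $\hat f_n(l)=0$ for $l\ne\pm1$.

Formula (10) now applies to $f_n$, so (7) holds with $f_n$ in place of $f$, for some smooth $u_0$. Hence $f_n(0)$ and $f_n(1/4)$ are integers. For large $n$ they equal $0$ and $1$, which gives $f_n=f$. Finally, (R2) gives $7(\mu_n-\mu)=0$ in $\mathbb T$, so $\mu_n=\mu$ for large $n$. ∎

**Lemma 3.** *Let $H\subset\operatorname{Diff}$ be generated by the standard $\Lambda$, $t$ and $m$. Let $h_n\in\operatorname{Diff}$, and suppose that $\rho_n(\gamma)=h_n\gamma h_n^{-1}$ converges in $\operatorname{Diff}$ for every $\gamma\in H$. Then a subsequence of $(h_n)$ converges in $\operatorname{Diff}$.*

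*Proof.* Passing to a subsequence and composing with a convergent sequence of translations, assume that $h_n(0)=0$. Let $\rho_\infty$ be the limit action of $H$, and put $L_n=Dh_n(0)$.

We first express $h_n$ through $L_n$ by Koenigs' linearization. The map $F=m_1\cdots m_N$ fixes $0$ with derivative $\theta I$. So do the maps $F_n=\rho_n(F)$, $n\le\infty$. Fix $\kappa$ with $\theta<\kappa<\sqrt\theta$. Choose a ball about $0$ on which $\|DF_n\|\le\kappa$ for all large $n$.

By the chain rule and induction on the order, $F_n^j$ and each of its derivatives are $O(\kappa^j)$ on this ball, uniformly in $n$. Since $F_n-\theta I$ vanishes to second order at $0$, the $j$-th term of
$$K_n=\lim_{j\to\infty}\theta^{-j}F_n^j=\mathrm{id}+\sum_{j\ge0}\theta^{-j-1}(F_n-\theta I)\circ F_n^j$$
is $O((\kappa^2/\theta)^j)$ in every $C^l$ norm. Hence $K_n\to K_\infty$ in $C^\infty$, and we have $DK_n(0)=I$ and $K_nF_n=\theta K_n$.

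The local inverse of $K_n$ extends, by the rule $\Phi_n(v)=F_n^{-j}\Phi_n(\theta^jv)$, to an open embedding $\Phi_n\colon\mathbb R^N\to\mathbb T^N$. We have $\Phi_n\to\Phi_\infty$ in $C^\infty$ on compact sets. Let $K,\Phi$ be the same objects for $F$. The limit formula gives $K_nh_n=L_nK$ near $0$. By the extension rule,
$$h_n\Phi=\Phi_nL_n\quad\text{on }\mathbb R^N.\tag{11}$$

For $A\in\Lambda$, the matrices $L_nAL_n^{-1}=D\rho_n(A)(0)$ converge. As $\Lambda$ spans the space of all matrices, $\|L_n\|\,\|L_n^{-1}\|$ is bounded. Along a subsequence, therefore, either $L_n\to0$, or $L_n^{-1}\to0$, or $L_n$ converges to an invertible matrix. We exclude the first two cases.

Let $V$ be the image under $\Phi$ of the open unit ball. The translations in $H$ are dense among all translations, so finitely many sets $\tau V$, $\tau\in H$, cover $\mathbb T^N$. On them we use the identity
$$h_n=\rho_n(\tau)\,h_n\,\tau^{-1}.\tag{12}$$
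If $L_n\to0$, then by (11) and (12) the volume of each $h_n(\tau V)$ tends to zero. This contradicts the surjectivity of $h_n$.

Suppose that $L_n^{-1}\to0$. By (11), $h_n^{-1}\to0$ uniformly on a fixed open neighbourhood $U$ of $0$. Let $\Delta$ be the finite group of diagonal matrices in $\Lambda$ with first entry $1$. The circle $C=\mathbb T\times\{0\}^{N-1}$ is a component of its fixed set. By Palais' theorem on nearby actions of a compact group [Pa], there are homeomorphisms $\eta_n\to\mathrm{id}$ such that, for large $n$,
$$\eta_n\rho_n(\delta)\eta_n^{-1}=\rho_\infty(\delta)\qquad(\delta\in\Delta).$$
The fixed set of $\rho_\infty(\Delta)$ is a finite disjoint union of closed smooth submanifolds. The set $\eta_nh_n(C)$ is one of its components, and it contains the point $\eta_n(0)$, which tends to $0$. So for large $n$ it is the component $C'$ through $0$, and $C'$ is a smooth circle.

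The maps $\eta_n\rho_n(t)\eta_n^{-1}$ preserve $C'$ and are conjugate on it to the rotation by $\alpha$. Their uniform limit $\rho_\infty(t)$ therefore restricts to a smooth diffeomorphism of $C'$ with rotation number $\pm\alpha$. By Denjoy's theorem, it is topologically conjugate to an irrational rotation. Hence $\rho_\infty(t)^j(0)\in U$ for some $j\ge1$. For this $j$,
$$t^j(0)=h_n^{-1}\big(\rho_n(t)^j(0)\big)\longrightarrow0\qquad(n\to\infty),$$
which is impossible because $\alpha$ is irrational.

Thus $L_n$ converges to an invertible matrix. By (11) and (12), $h_n$ converges in $C^\infty$ to a local diffeomorphism. The limit has degree $\pm1$, so it is a diffeomorphism. ∎

**Theorem 2.** *Let $\Gamma=\Gamma(\Sigma,R)$.*

*(a) The map $(h,\rho)\mapsto h\rho h^{-1}$ is a homeomorphism of $\operatorname{Diff}\times\mathcal S$ onto an open and closed subset of $\operatorname{Hom}(\Gamma,\operatorname{Diff})$. Distinct elements of $\mathcal S$ are not topologically conjugate.*

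*(b) Formula (8) defines a continuous map $\mathcal S\to\operatorname{Sol}\Sigma$. Over $\operatorname{Sol}_R\Sigma$ it is a trivial covering with a finite positive number of sheets, and the actions lying over real analytic solutions there are real analytic.*

*Proof.* (a) A topological conjugacy between two elements of $\mathcal S$ is the identity, by Assertion 2(c). This also shows that the map is injective. It is continuous, and its image is open by Lemma 2.

Suppose that $h_n\rho_nh_n^{-1}$ converges, with $\rho_n\in\mathcal S$. By Lemma 3, a subsequence of $(h_n)$ converges. The corresponding $\rho_n$ then converge in $\mathcal S$. Hence the map is closed.

(b) Continuity follows from Assertion 3. Given a solution in $\operatorname{Sol}_R\Sigma$, adjoin the unique solution $u_0$ of (7). Write $u_k=v_k+\omega v_k'$ with $v_k,v_k'$ real. Since $\operatorname{Im}\omega=\sqrt{15}/4>1/2$, we have $|v_k|,|v_k'|<2R$. As $\mathbb T^2$ is connected, the continuous solutions of (8) are
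$$g_k=\pm\frac1{2\pi}\arccos\frac{v_k}{2R},\qquad g_k'=\pm\frac1{2\pi}\arccos\frac{v_k'}{2R},$$
with constant signs. Each choice of signs gives a continuous section which preserves real analyticity. The images of these sections are disjoint and open in the preimage of $\operatorname{Sol}_R\Sigma$. ∎

## 4. Proofs

*Main Theorem.* Take $\Sigma$, $R$ and $\pi$ from Theorem 1, and let $\Gamma=\Gamma(\Sigma,R)$. This group is finitely presented and does not depend on $X$. Consider the continuous map
$$\mathcal S\to\operatorname{Sol}\Sigma\to\mathcal D^4.$$
Its target is a Cantor set, so its fibres are closed unions of components of $\mathcal S$. By Theorems 1 and 2(b), one fibre is a finite topological sum of copies of $X$. Let $(\rho_p)_{p\in X}$ be one of these copies. It is again a closed union of components of $\mathcal S$, and it consists of real analytic actions if $X$ is compact.

Properties (1) and (2) now follow from Theorem 2(a). The same theorem identifies $\mathcal S$ with an open and closed subset of $\mathcal M(\Gamma,\mathbb T^N)$. So if $X$ is connected, its copy is a component of the moduli space. ∎

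*Corollary.* Let $X$ be the Cantor set and $p\in X$. By (1), a path of actions starting at $\rho_p$ corresponds to a path in $\operatorname{Diff}\times X$ starting at $(\mathrm{id},p)$. Its second coordinate is constant, so $\rho_p$ is deformation rigid.

On the other hand, $\rho_{p'}\to\rho_p$ as $p'\to p$. For $p'\ne p$, the action $\rho_{p'}$ is not topologically conjugate to $\rho_p$ and lies in a different component. Thus local rigidity and local connectedness both fail at $\rho_p$.

For the last claim, let $X$ be a non-degenerate metric continuum containing no arc, such as the pseudo-arc. If $\operatorname{Diff}_0$ denotes the identity component of $\operatorname{Diff}$, then $\operatorname{Diff}_0\times X$ is a component of the space of actions. Its path components are the sets $\operatorname{Diff}_0\times\{p\}$. ∎

*Remark.* The letter $m$ is needed only for Lemma 3. If we delete it and its relations, every action in $\mathcal S$ preserves Lebesgue measure. Lemma 2 and Assertion 2(c) still show that $\operatorname{Diff}\times\mathcal S$ embeds as an open set of actions. We obtain a real analytic, volume preserving action of a finitely presented group which is not locally rigid, although every continuous deformation of it is trivial for small values of the parameter.

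## 5. Open question

Our construction uses two coordinates for the functional equations and two for the shears. Does the Main Theorem hold on some closed manifold of dimension at most three?

## References

[B] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.

[D] A. Douady, *A remark on Banach analytic spaces*, in: Symposium on Infinite Dimensional Topology, Ann. of Math. Studies 69, 1972, 41–42.

[E] E. G. Effros, *Transformation groups and $C^*$-algebras*, Ann. of Math. 81 (1965), 38–55.

[F] D. Fisher, *Local rigidity of group actions: past, present, future*, in: Dynamics, Ergodic Theory, and Geometry, MSRI Publ. 54, 2007, 45–97; arXiv:math/0507455.

[H] S. Hurder, *Deformation rigidity for subgroups of $SL(n,\mathbb Z)$ acting on the $n$-torus*, Bull. Amer. Math. Soc. 23 (1990), 107–113.

[KL] A. Katok and J. Lewis, *Local rigidity for certain groups of toral automorphisms*, Israel J. Math. 75 (1991), 203–241.

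[KM] M. Kapovich and J. J. Millson, *On representation varieties of Artin groups, projective arrangements and the fundamental groups of smooth complex algebraic varieties*, Publ. Math. IHÉS 88 (1998), 5–95.

[Pa] R. S. Palais, *Equivalence of nearby differentiable actions of a compact group*, Bull. Amer. Math. Soc. 67 (1961), 362–364.

[Pe] V. G. Pestov, *Douady's conjecture on Banach analytic spaces*, Research Report RP-94-144, Victoria University of Wellington, 1994.
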